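# A short proof of the lifespan bounds for semilinear wave equations in two-dimensional exterior domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai, Liu, Wakasa and Wang proved upper bounds for the lifespan of small solutions of $u_{tt}-\Delta_g u=|u|^p$ on asymptotically Euclidean exterior domains in the plane. Their theorem assumes a hypothesis on the solutions of $\Delta_g\phi=\lambda^2\phi$. We give a short proof in which the critical bound and both subcritical bounds follow from one growth inequality. The main tools are the maximum principle and the inequalities of Hölder and Minkowski. The proof does not need the hypothesis, and it applies directly to any smooth obstacle.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a connected open set with smooth boundary and compact complement. Let $g$ be a $C^2$ Riemannian metric on $\overline\Omega$. Assume that for large $r=|x|$,

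$$
g=K(r)^2dr^2+r^2d\theta^2+g_2,\qquad |K-1|+r|K'|\le Cr^{-2\delta},\qquad |g_2|+r|\partial g_2|\le Cr^{-1-2\delta}. \tag{1}
$$

Here $K\in C^1$, the tensor $g_2$ is measured in Cartesian coordinates, and $\delta>0$. We may assume $\delta<1/2$. Consider

$$
u_{tt}-\Delta_g u=|u|^p,\qquad u|_{\partial\Omega}=0,\qquad (u,u_t)|_{t=0}=\varepsilon(u_0,u_1). \tag{2}
$$

Put $\gamma=2+3p-p^2$. Its positive root is the Strauss exponent $p_c=(3+\sqrt{17})/2$.

**Theorem.** *Let $1<p\le p_c$. Let $(u_0,u_1)\in H^1_0(\Omega)\times L^2(\Omega)$ be nonnegative, with bounded support and $u_1\not\equiv0$. Then (2) has a unique maximal solution $u\in C_tH^1_0\cap C^1_tL^2$, defined for $0\le t<T(\varepsilon)$. There is a constant $C$ such that, for $0<\varepsilon\le 1/2$,*

$$
T(\varepsilon)\le
\begin{cases}
\exp\big(C\varepsilon^{-p(p-1)}\big), & p=p_c,\\[2pt]
C\varepsilon^{-2p(p-1)/\gamma}, & 1<p<p_c,\\[2pt]
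C\big(\varepsilon^{-1}\ln(1/\varepsilon)\big)^{(p-1)/(3-p)}, & 1<p<2.
\end{cases}
$$

### Previous results

Blow-up in planar exterior domains was proved by Li and Wang [7] for $p<p_c$, and by Lai and Zhou [6] for $p=p_c$ outside a disk.

The bounds above are Theorem 1.1 of Lai, Liu, Wakasa and Wang [5]. That theorem concerns $\Omega=\{r>a\}$. It assumes (1), the corresponding decay of second derivatives, and the following hypothesis.

**(H)** For all small $\lambda>0$ there is a solution of $\Delta_g\phi_\lambda=\lambda^2\phi_\lambda$, vanishing on $\partial\Omega$, such that uniformly in $\lambda$,

$$
\phi_\lambda\asymp \frac{\ln(r/a)}{\ln(1/(a\lambda))}\quad(r\le1/\lambda),\qquad 
\phi_\lambda\asymp(\lambda r)^{-1/2}e^{\lambda\int_a^rK}\quad(r\ge1/\lambda).
$$

Building on Liu and Wang [8], they verify (H) when $g_2$ decays exponentially [5, Theorem 1.5]. They treat simply connected obstacles by the Riemann mapping theorem [5, Theorem 1.7]. Blow-up for polynomially decaying $g_2$ is raised as a question, without an obstacle, in [8, Remark 1.2].

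I know of no simpler proof of [5, Theorem 1.1] in the literature. The recent work [4], on the critical problem with damping and a potential, still follows the scheme used in [5].

### What is new

**A simpler blow-up argument.** Even with (H) granted, the proof in [5] needs:

- a harmonic function of logarithmic growth, built with a Kelvin transform and Meyers' theorem;
- two cutoff arguments for $p<p_c$;
- for $p=p_c$, the functions $b_q=\int e^{-\lambda t}\phi_\lambda\lambda^{q-1}d\lambda$, their upper and lower bounds, a third cutoff argument, and an ODE lemma from [3].

We use none of these. Section 4 proves one inequality, (10), for all $p$, and reads the three bounds from it.

**No hypothesis (H).** The argument needs only three weak consequences of (H). Section 3 proves them directly with explicit barriers, for every metric (1) and every obstacle. Thus the Theorem contains [5, Theorem 1.1] and the lifespan conclusions of [5, Theorems 1.5 and 1.7]. We neither use nor prove (H) itself.

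**Borrowed ideas.** Exponentially growing test functions, and the use of an $L^p$ operator bound in the critical case, go back to Yordanov and Zhang [11]. A family of such functions with $\lambda\to0$ was used by Wakasa and Yordanov [10]. Comparison arguments for these functions appear in [5, §5], which uses a product subsolution as we do, and in [4]. The $L^p$ bound for the Laplace transform in Step 2 is a classical inequality of Hardy [2, Chapter IX], and we include its one-line proof.

## 2. Preliminaries

From now on $\Delta$, $\nabla$ and $dV$ refer to $g$. Constants, including those in $\lesssim$, depend only on $\Omega,g,p,u_0,u_1$. We use two textbook facts.

**(E)** [1, Theorems 6.14, 3.3, 3.5]. Let $D\subset\Omega$ be a bounded smooth domain and $\lambda>0$.

- The equation $\Delta\psi=\lambda^2\psi$ with smooth Dirichlet data has a unique solution in $C^2(\overline D)$.
- If $\Delta v\ge\lambda^2v$ and $\Delta w\le\lambda^2w$ in $D$, and $v\le w$ on $\partial D$, then $v\le w$ in $D$. We call this *comparison*.
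- A nonnegative solution is either positive in $D$ or identically zero.

**(W)** [9, Chapters 2 and 6]. The linear Dirichlet problem $w_{tt}-\Delta w=G$, with data in $H_0^1\times L^2$ and $G\in C_tL^2$, has a unique solution in $C_tH^1_0\cap C_t^1L^2$. Supports propagate with $g$-speed at most one. For $0\le t\le1$,

$$
\|(w,w_t)(t)\|_{H^1\times L^2}\lesssim\|(w,w_t)(0)\|_{H^1\times L^2}+\int_0^t\|G(s)\|_{L^2}\,ds .
$$

### The radial function

Extend $K$ from large $r$ to a positive $C^1$ function on $[0,\infty)$, and put

$$
\rho(x)=\int_0^{|x|}K(r)\,dr,\qquad \Omega_s=\Omega\cap\{\rho<s\}.
$$

Then $dV=J\,d\rho\,d\theta$ with $J\lesssim\rho$, and $\rho=r+O(r^{1-2\delta})$ for large $r$.

When $g_2=0$ we have $|\nabla\rho|^2=1$ and $\Delta\rho=1/(Kr)$. The term $g_2$ changes these quantities by $O(r^{-1-2\delta})$ and $O(r^{-2-2\delta})$ respectively. Hence, for large $\rho$,

$$
|\nabla\rho|^2=1+O(\rho^{-1-2\delta}),\qquad \Delta\rho=\rho^{-1}+O(\rho^{-1-2\delta}). \tag{3}
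$$

In particular $\Delta(\ln\rho+\rho^{-\delta})=\delta^2\rho^{-2-\delta}+O(\rho^{-2-2\delta})$.

Fix $R\ge1$ so large that $\{\rho<R\}$ contains the obstacle and the support of the data, and that on $\{\rho\ge R\}$ we have (3) and

$$
|\nabla\rho|\ge\tfrac12,\qquad\Delta\rho\ge0,\qquad\Delta(\ln\rho+\rho^{-\delta})\ge0. \tag{4}
$$

### Existence, uniqueness and support

Since $H_0^1\subset L^{2p}$, the map $u\mapsto|u|^p$ from $H^1_0$ to $L^2$ is Lipschitz on bounded sets. By (W), Picard iteration converges on a time interval whose length depends only on the norm of the data. Gronwall's inequality gives uniqueness. This proves the first assertion of the Theorem.

The iterates, and hence $u$, are supported within $g$-distance $t$ of the support of the data. By (3), a path from $\{\rho\le R\}$ to a point $x$ with $\rho(x)>R$ has length at least

$$
\int_R^{\rho(x)}\frac{dy}{1+Cy^{-1-2\delta}}\ge\rho(x)-R_1
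$$

for a constant $R_1\ge R$. Therefore

$$
\operatorname{supp}u(t)\subset\{\rho\le t+R_1\}. \tag{5}
$$

## 3. The test functions

**Lemma.** *There is a constant $\kappa\ge12$ with the following property. For $\kappa R\le\tau\le T<\infty$ there is $\psi_\tau\in C^2(\overline{\Omega_T})$, continuous in $\tau$ in the supremum norm, such that*

$$
\Delta\psi_\tau=(\kappa/\tau)^2\psi_\tau,\qquad \psi_\tau|_{\partial\Omega}=0,
$$

*and, uniformly in $\tau$ and $T$:*

- **(a)** $0\le\psi_\tau\lesssim(1+\rho/\tau)^{-1/2}e^{\kappa\rho/\tau}$;
- **(b)** $\psi_\tau\ge1$ *where* $\rho\ge\tau/6$;
- **(c)** $\int u_1\psi_\tau\,dV\gtrsim1/\ln\tau$.

Under (H), estimates (a)–(c) are immediate for $\psi_\tau=C\phi_{12/\tau}$ when $R$ is large. So this section serves to remove (H).

**Proof.** Fix a smooth $\eta:\mathbb R\to[0,1]$ with $\eta(z)=0$ for $z\le1$ and $\eta(z)=1$ for $z\ge2$. Put

$$
f_\pm(z)=\eta(z)\,z^{-1/2}\exp(z\pm z^{-\delta}).
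$$

Let $0<\lambda\le1/R$, $z=\lambda\rho$ and $P=\lambda^{-2}\Delta-1$. Note that

$$
\rho^{-1-2\delta}\le\lambda^{-1}\rho^{-1-2\delta}\le z^{-1-2\delta}.
$$

So (3) gives, for $z\ge1$ and uniformly in $\lambda$,

$$
Pf_\pm=\big(1+O(z^{-1-2\delta})\big)f_\pm''+\big(z^{-1}+O(z^{-1-2\delta})\big)f_\pm'-f_\pm .
$$

For $z\ge2$ we have

$$
\frac{f'_\pm}{f_\pm}=1-\frac1{2z}\mp\delta z^{-1-\delta},\qquad 
\frac{f''_\pm}{f_\pm}=1-\frac1z\mp2\delta z^{-1-\delta}+O(z^{-2}),
$$

and therefore

$$
Pf_\pm=\big(\mp2\delta z^{-1-\delta}+O(z^{-1-2\delta})\big)f_\pm .
$$

Thus $\pm Pf_\pm\le0$ for $z$ above a fixed constant, and $Pf_\pm$ is uniformly bounded for the remaining $z$. So there is $B>0$, independent of $\lambda$, such that

$$
P(f_++B)\le0\le P(f_--B)\quad\text{on all of }\Omega .
$$

Choose $\kappa\ge12$ so that $f_-(z)\ge B+1$ for $z\ge\kappa/6$, and take $\lambda=\kappa/\tau$. Let $\psi_\tau$ solve $P\psi_\tau=0$ in $\Omega_T$, with boundary values $0$ on $\partial\Omega$ and $f_+(\lambda T)$ on $\{\rho=T\}$. Comparing the difference of two such solutions with constants shows that $\psi_\tau$ is continuous in $\tau$. Comparison also gives

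$$
\max\{0,\ f_-(\lambda\rho)-B\}\le\psi_\tau\le f_+(\lambda\rho)+B .
$$

This proves (a) and (b).

For (c), consider on $\{\rho\ge R\}$ the functions

$$
v=\ln(\rho/R)+\rho^{-\delta}-R^{-\delta},\qquad E=e^{2\lambda\rho}.
$$

Both are nonnegative and increasing in $\rho$. By (4), $\Delta v\ge0$ and $\Delta E\ge\lambda^2E$. Hence $\Delta(vE)\ge\lambda^2vE$.

The inequality $vE\le e^{2\kappa}(\ln\tau)\psi_\tau$ holds on $\{\rho=R\}$, where $v=0$, and on $\{\rho=\tau\}$, by (b). By comparison it holds between these circles. In particular $\psi_\tau\gtrsim1/\ln\tau$ on $\{\rho=2R\}$.

Finally, let $\chi$ solve $\Delta\chi=\chi$ in $\Omega_{2R}$, with $\chi=0$ on $\partial\Omega$ and $\chi=1$ on $\{\rho=2R\}$. This fixed function is positive in $\Omega_{2R}$ and satisfies $\Delta\chi\ge\lambda^2\chi$. Comparison gives $\psi_\tau\gtrsim\chi/\ln\tau$ on $\Omega_{2R}$, which proves (c). ∎

## 4. Proof of the lifespan bounds

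Translate time so that the data are given at $t_0=\max(\kappa R,R_1+1)$. By (5),

$$
\operatorname{supp}u(s)\subset\{\rho\le s-1\}.
$$

Fix a finite $T$ such that $u$ exists on $[t_0,T]$. It suffices to prove the stated bounds for $T$, and we may assume $T\ge8t_0$. The variables $s,t,\sigma,\tau$ range over $[t_0,T]$.

Define

$$
F_\tau(s)=\int u(s)\psi_\tau\,dV,\qquad N_\tau(s)=\int|u(s)|^p\psi_\tau\,dV,
$$

$$
A(\tau)=F_\tau(\tau),\qquad Y(t)=\int_{t_0}^t\big(\sigma^{-3/2}A(\sigma)\big)^p\,d\sigma .
$$

The idea is that $A(\sigma)$ bounds from below, at all later times, an average of $|u|$ over a layer of width $\sigma$ behind the wave front. Step 2 adds up the contributions of all widths $\sigma$. Step 3 feeds the sum back into $A$.

### Step 1. The moments

The support of $u$ stays away from $\{\rho=T\}$, and $\psi_\tau$ vanishes on $\partial\Omega$. So we may test (2) against $\psi_\tau$, which gives

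$$
F_\tau''=(\kappa/\tau)^2F_\tau+N_\tau .
$$

The quantities $N_\tau$, $F_\tau(t_0)$ and $F_\tau'(t_0)$ are nonnegative. By variation of constants, $F_\tau\ge0$ and $F_\tau'\ge0$ on $[t_0,T]$. In particular the continuous function $A$ is nonnegative, and $Y$ is finite and nondecreasing.

Integrating $F_\tau''\ge N_\tau$ twice and using (c), we get

$$
A(\tau)\gtrsim\varepsilon\,\frac{\tau-t_0}{\ln\tau}+\int_{t_0}^\tau(\tau-s)N_\tau(s)\,ds. \tag{6}
$$

Variation of constants starting at time $\sigma$ gives, for $\sigma\le s$,

$$
F_\sigma(s)\ge A(\sigma)\cosh\frac{\kappa(s-\sigma)}{\sigma}\gtrsim e^{\kappa s/\sigma}A(\sigma). \tag{7}
$$

### Step 2. The key estimate

We claim that

$$
N_\tau(s)\gtrsim s^{1-p/2}\,Y(s)\qquad\text{for }s\le\tau\le3s. \tag{8}
$$

Let $\sigma\le s$. We first show that

$$
\psi_\sigma\lesssim(\sigma/s)^{1/2}\,e^{\kappa\max(\rho,\,s/2)/\sigma}\,\psi_\tau\qquad\text{on }\Omega_s. \tag{9}
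$$

Where $\rho\ge s/2$, this follows from (a) for $\psi_\sigma$ and (b) for $\psi_\tau$, because $s/2\ge\tau/6$. It extends to $\Omega_{s/2}$ by comparison, because $\Delta\psi_\sigma\ge(\kappa/\tau)^2\psi_\sigma$ and both functions vanish on $\partial\Omega$.

For $0<y<s$ put

$$
U(y)=\int_{\Omega\cap\{\rho=s-y\}}|u(s)|\,\psi_\tau\,J\,d\theta ,
$$

and put $U(y)=0$ for $y\ge s$. On $\Omega_s$ we have $J\lesssim s$, and $\psi_\tau\lesssim1$ by (a). So Hölder's inequality in $\theta$ gives

$$
\|U\|_{L^p(0,\infty)}^p\lesssim s^{p-1}N_\tau(s).
$$

On $\Omega_s$ we also have $\kappa\big(s-\max(\rho,s/2)\big)\ge s-\rho$. Hence (7) and (9) give

$$
\sigma^{-3/2}A(\sigma)\lesssim\frac{s^{-1/2}}{\sigma}\int_0^\infty e^{-y/\sigma}U(y)\,dy
=s^{-1/2}\int_0^\infty e^{-z}\,U(\sigma z)\,dz .
$$

Take the $L^p$ norm over $\sigma\in[t_0,s]$. By Minkowski's inequality,

$$
Y(s)^{1/p}\lesssim s^{-1/2}\,\|U\|_{L^p}\int_0^\infty e^{-z}z^{-1/p}\,dz .
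$$

The last integral is finite because $p>1$. Therefore $Y(s)\lesssim s^{-p/2}s^{p-1}N_\tau(s)$, which is (8).

### Step 3. The growth inequality

Let $0<h\le1$ and $e^ht\le T$. For $t\le\tau\le e^ht$, insert (8) into (6), keeping only the times $s\in[t,\tau]$. This gives

$$
A(\tau)\gtrsim(\tau-t)^2\,t^{1-p/2}\,Y(t).
$$

By the definition of $Y$,

$$
Y(e^ht)-Y(t)\gtrsim t^{-3p/2}(ht)^{2p+1}\big(t^{1-p/2}Y(t)\big)^p .
$$

The total power of $t$ is $1+\frac{3p}2-\frac{p^2}2=\frac\gamma2$. So, with $m=2p+1$ and a constant $c>0$,

$$
\boxed{\;Y(e^ht)\ge\big(1+h^m\,b(t)\big)\,Y(t),\qquad b(t):=c\,t^{\gamma/2}\,Y(t)^{p-1}.\;} \tag{10}
$$

Since $\gamma\ge0$, the function $b$ is nondecreasing.

### Step 4. Summing the doubling times

Suppose $\beta=b(t)>0$. Put $L(\beta)=\beta^{-1}+\beta^{-1/m}$ and $t^+=e^{L(\beta)}t$. If $t^+\le T$, then $Y(t^+)\ge2Y(t)$:

- If $\beta\ge1$, apply (10) once with $h=\beta^{-1/m}$.
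- If $\beta<1$, apply (10) with $h=1$ a total of $k=\lceil1/\beta\rceil$ times. Here $k\le L(\beta)$ and $(1+\beta)^k\ge2$.

Consequently $b(t^+)\ge2^{p-1}b(t)$. Since $Y(T)<\infty$, the sequence $t,t^+,t^{++},\dots$ passes $T$ after finitely many steps. As $L$ is decreasing,

$$
\ln\frac Tt\le\sum_{j\ge0}L\big(2^{j(p-1)}b(t)\big)\lesssim b(t)^{-1}+b(t)^{-1/m}. \tag{11}
$$

### Step 5. The three bounds

By (6), $A(\sigma)\gtrsim\varepsilon\sigma/\ln\sigma$ for $\sigma\ge2t_0$. Integrating over $[2t_0,4t_0]$ and over $[t/2,t]$ respectively, we find for $t\ge4t_0$ that

$$
Y(t)\gtrsim\varepsilon^p\qquad\text{and}\qquad Y(t)\gtrsim(\varepsilon/\ln t)^p\,t^{1-p/2}. \tag{12}
$$

**Case $p=p_c$.** By (12), $b(4t_0)\gtrsim\varepsilon^{p(p-1)}$. So (11) with $t=4t_0$ gives $\ln T\lesssim\varepsilon^{-p(p-1)}$.

**Case $1<p<p_c$.** Taking $t=T/2$ in (11) shows that $b(T/2)\lesssim1$, that is,

$$
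T^{\gamma/2}\,Y(T/2)^{p-1}\lesssim1. \tag{13}
$$

The first bound in (12) now gives $T\lesssim\varepsilon^{-2p(p-1)/\gamma}$.

**Case $1<p<2$.** Insert the second bound in (12) into (13). Since $\frac\gamma2+(p-1)(1-\frac p2)=p(3-p)$, we get

$$
T^{3-p}\lesssim(\varepsilon^{-1}\ln T)^{p-1}.
$$

The previous case gives $\ln T\lesssim\ln(1/\varepsilon)$. Hence $T\lesssim\big(\varepsilon^{-1}\ln(1/\varepsilon)\big)^{(p-1)/(3-p)}$.

This completes the proof of the Theorem. ∎

**Remark.** As in [5, Remark 1.4], the first two bounds also hold when $u_1\equiv0$ and $u_0\not\equiv0$. The proof of (c) applies to $u_0$, so $A(\tau)\ge F_\tau(t_0)\gtrsim\varepsilon/\ln\tau$. This gives the first inequality in (12), which is the only lower bound on the data that those two cases use.
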